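\documentclass[12pt,letterpaper]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Pf}{P_{\mathrm{fail}}}

\begin{document}

\title{A Short Proof of Error Bounds for LP Decoding of\\ Regular LDPC Codes in Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Halabi and Even on linear programming decoding of regular LDPC codes. These theorems bound the word error probability by a quantity that decays doubly exponentially in the girth, and show that $(3,6)$-regular codes of logarithmic girth tolerate Gaussian noise of standard deviation $\sigma=0.735$.

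The original proof uses a decomposition of codewords into trees, graph covers, and a numerical density evolution of depth $22$. We replace the first two by one inequality at a check node, and the third by one inequality for the maximum of five independent random variables. The only non-elementary tool is Ehrhard's inequality for the Gaussian measure. The proof needs no computer, and it gives the slightly better value $\sigma=0.74$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A low-density parity-check (LDPC) code~\cite{Gal63} is specified by a sparse bipartite graph, and is usually decoded by passing messages along the edges. Feldman, Wainwright and Karger~\cite{FWK05} proposed to decode by solving a linear program (LP) instead. The feasible region of this program contains every codeword, but it also has fractional vertices, called pseudo-codewords. An error bound for LP decoding must therefore show that the transmitted word is likely to cost less than all of these competitors at once.

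The performance of a family of codes is often summarized by its threshold, the noise level below which the word error probability tends to zero. The standard test case is the family of $(3,6)$-regular codes of logarithmic girth. This paper concerns the best lower bound that we know of on the LP threshold of this family over the Gaussian channel, and the general error bounds that come with it.

\subsection{Previous Results}

Koetter and Vontobel~\cite{KV06} built a feasible point of the dual LP from min-sum messages. They deduced that $(d_L,d_R)$-regular codes of logarithmic girth are decoded reliably if the Bhattacharyya parameter of the channel is below $1/(d_R-1)$. For $(3,6)$-regular codes and Gaussian noise, this means $\sigma<0.5574$.

Arora, Daskalakis and Steurer~\cite{ADS09} worked with the primal LP. They decomposed codewords and pseudo-codewords into weighted trees, which leads to a sufficient condition for success called local optimality. They estimated its probability through a min-sum recursion whose weights first grow geometrically and then stay constant. On the binary symmetric channel (BSC), this gives a crossover probability of $0.05$ for $(3,6)$-regular codes.

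Halabi and Even~\cite{HE11} carried this analysis over to all memoryless binary-input output-symmetric (MBIOS) channels. They derive maximum-likelihood optimality from the tree decomposition, and then LP optimality from the graph cover theorem of~\cite{VK05}. Their value $\sigma=0.735$ comes from following the densities of the recursion to depth $22$ on a computer, with quantization, truncation and fast Fourier transforms.

Later work made the combinatorial part more general. Vontobel~\cite{Von10} and Halabi and Even~\cite{HE11b} allowed irregular graphs and trees deeper than the girth permits, and~\cite{HE11b} verifies local optimality by message passing. Jian and Pfister~\cite{JP11} studied min-sum decoding with messages attenuated by a factor of at most $1/(d_L-1)$, and obtained dual LP solutions from its fixed points. To our knowledge, no proof of the bound $0.735$ has avoided numerical density evolution.

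\subsection{Our Contribution}

We reprove the two main theorems of~\cite{HE11}. Let $\Pf$ be the probability that the transmitted codeword is not the unique optimum of the LP. We assume throughout that $d_L\geqslant3$, as the exponent $1/(d_L-2)$ below requires, and that $d_R\geqslant2$. Constants may depend on the degrees and the channel, but not on the graph.

\begin{theorem}[\cite{HE11}, with $0.74$ in place of $0.735$]\label{thm:awgn}
Suppose that a codeword of a $(d_L,d_R)$-regular LDPC code of length $n$ and girth $g$ is sent over the binary-input AWGN channel with noise variance $\sigma^2$.
\begin{enumerate}
\item[1)] \textup{[finite length bound]} If $(d_L,d_R)=(3,6)$ and $\sigma\leqslant0.605$, then, with $c=0.97$,
\[
\Pf\leqslant \tfrac1{125}\,e^{\frac{3}{2\sigma^2}}\,n\cdot c^{2^{\lfloor g/4\rfloor}}.
\]
\item[2)] \textup{[asymptotic bound]} If $(d_L,d_R)=(3,6)$, $\sigma\leqslant0.74$ and $g=\Omega(\log n)$, then there is $\gamma\in(0,1)$ such that $\Pf\leqslant\exp(-n^\gamma)$ for all large $n$.
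\item[3)] Let $f_\sigma$ and $F_\sigma$ be the density and the distribution function of the noise. If some $t\geqslant0$ satisfies
\[
\bigg((d_R-1)e^{-t}\int_{-\infty}^{\infty}\big(1-F_\sigma(z)\big)^{d_R-2}f_\sigma(z)e^{-tz}\,dz\bigg)
\Big((d_R-1)e^{\frac12t^2\sigma^2-t}\Big)^{\frac1{d_L-2}}<1,
\]
then $\Pf\leqslant n\cdot c^{(d_L-1)^{\lfloor g/4\rfloor}}$ for a constant $c<1$.
\end{enumerate}
\end{theorem}

The third part is a special case of the following statement.

\begin{theorem}[\cite{HE11}]\label{thm:mbios}
Let $\lambda_1,\lambda_2,\ldots$ be independent log-likelihood ratios of an MBIOS channel with input $0$. Suppose that some $t\geqslant0$ satisfies
\begin{equation}\label{eq:condition}
\E e^{-t\min\{\lambda_1,\ldots,\lambda_{d_R-1}\}}\cdot\Big((d_R-1)\,\E e^{-t\lambda_1}\Big)^{\frac1{d_L-2}}<1 .
\end{equation}
Then there is $c<1$ such that $\Pf\leqslant n\cdot c^{(d_L-1)^{\lfloor g/4\rfloor}}$ for every $(d_L,d_R)$-regular LDPC code of length $n$ and girth $g$. If $g=\Omega(\log n)$, then there is $\gamma\in(0,1)$ such that $\Pf\leqslant\exp(-n^\gamma)$ for all large $n$.
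\end{theorem}

When $\lambda_1$ has density $f_\lambda$ and distribution function $F_\lambda$, the first factor in~\eqref{eq:condition} equals $(d_R-1)\int(1-F_\lambda(z))^{d_R-2}f_\lambda(z)e^{-tz}dz$. This is the form used in~\cite{HE11}.

We keep the recursion of~\cite{ADS09}, its two phases of weights, and its treatment of the second phase (Lemma~\ref{lem:squaring}). We simplify the proof in two places.

First, we test the messages directly against a point of the polytope (Lemma~\ref{lem:certificate}). This makes tree decompositions and graph covers unnecessary. The inequality used at a check node is a primal version of an observation in~\cite{KV06}, and sums of messages over all edges also appear in~\cite{JP11}.

Second, and mainly, we follow a single number instead of a density. In a $(3,6)$-regular graph, the first phase averages two independent messages at each variable node. Hence the \emph{second} exponential moment of the outgoing message factors into \emph{first} exponential moments of the incoming ones. At a check node, the Cauchy--Schwarz inequality bounds a first moment by a second moment, and the recursion closes. This alone reaches $\sigma=0.699$. To reach $0.74$, we improve the Cauchy--Schwarz constant, using the fact that the negated messages are convex functions of the noise. Ehrhard's inequality enters only in this improvement, and so only in part~2 of Theorem~\ref{thm:awgn}.

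Section~\ref{sec:prelim} fixes notation and states Ehrhard's inequality. Section~\ref{sec:optimality} shows that positive messages certify LP optimality. Section~\ref{sec:bounds} estimates the messages and proves both theorems, with one Gaussian estimate deferred to Appendix~\ref{app:gauss}. Section~\ref{sec:discussion} compares the constants with those of~\cite{HE11}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Codes and factor graphs.}
Let $G$ be a bipartite graph with $n$ variable nodes of degree $d_L$, check nodes of degree $d_R$, and girth $g$. Note that $n\geqslant d_R$. We use $i$ for variable nodes, $j$ for check nodes, and $\Nb(\cdot)$ for neighborhoods. Let $\mathcal C_j$ be the set of words in $\{0,1\}^n$ of even weight on $\Nb(j)$. The code is $\bigcap_j\mathcal C_j$, and the \emph{fundamental polytope} is $\mathcal P=\bigcap_j\mathrm{conv}(\mathcal C_j)$. Every $z\in\mathcal P$ satisfies
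\begin{equation}\label{eq:cone}
0\leqslant z_i\leqslant\sum_{i'\in\Nb(j)\setminus\{i\}}z_{i'}\qquad\text{for every edge }(i,j),
\end{equation}
because these linear inequalities hold on $\mathcal C_j$. We need no other description of $\mathcal P$.

\paragraph{LP decoding over memoryless channels.}
An MBIOS channel has a transition law with $f(y|0)=f(-y|1)$. From the received word $y$, the decoder forms the log-likelihood ratios $\lambda_i=\ln\big(f(y_i|0)/f(y_i|1)\big)$, which we take to be finite as in~\cite{HE11}. It then minimizes $\langle\lambda,z\rangle$ over $z\in\mathcal P$.

As observed in~\cite{FWK05}, we may assume that $0^n$ was sent. Indeed, for a codeword $x$, the affine involution $z\mapsto z'$ with $z'_i=|x_i-z_i|$ preserves each $\mathcal C_j$, and hence $\mathcal P$. It exchanges $0^n$ and $x$, and $\langle\lambda,z'\rangle-\langle\lambda,x\rangle=\sum_i(-1)^{x_i}\lambda_iz_i$. By the symmetry of the channel, the law of $((-1)^{x_i}\lambda_i)_i$ given $x$ is the law of $\lambda$ given $0^n$.

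From now on, then, the $\lambda_i$ are i.i.d. The \emph{Bhattacharyya parameter} is $B=\E e^{-\lambda_1/2}\in(0,1]$. For the AWGN channel,
\[
\lambda_i=\frac{2}{\sigma^2}(1+\sigma\xi_i)\qquad\text{and}\qquad B=e^{-\frac1{2\sigma^2}},
\]
where the $\xi_i$ are independent standard Gaussian variables.

\paragraph{Convex functions of Gaussian variables.}
Let $\xi$ be a standard Gaussian variable, with density $\varphi$ and distribution function $\Phi$. Recall that $\ln\Phi$ is concave. Let $\nu$ be the standard Gaussian measure on $\R^k$. Ehrhard's inequality~\cite{Ehr83} states that, for nonempty convex sets $A_0,A_1\subseteq\R^k$ and $0<\alpha<1$,
\[
\Phi^{-1}\big(\nu((1-\alpha)A_0+\alpha A_1)\big)\geqslant(1-\alpha)\Phi^{-1}(\nu(A_0))+\alpha\Phi^{-1}(\nu(A_1)).
\]
Applied to two sublevel sets of a convex function, it gives the form that we use.

\begin{theorem}[Ehrhard]\label{thm:ehrhard}
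Let $Z$ be a convex function of finitely many independent standard Gaussian variables, and suppose that its distribution function $F$ takes values in $(0,1)$. Then $\Phi^{-1}\circ F$ is concave.
\end{theorem}

\section{On the Connection between Min-Sum Messages and LP Optimality}\label{sec:optimality}

The following messages compute the min-sum recursion of~\cite{ADS09} on all edges of $G$ at once.

\begin{definition}[weighted messages]\label{def:messages}
Fix weights $a_l,b_l\geqslant0$ for $l\geqslant1$. For every edge $(i,j)$, put $X^0_{j\to i}=0$ and
\[
Y^l_{i\to j}=a_l\lambda_i+b_l\sum_{j'\in\Nb(i)\setminus\{j\}}X^{l-1}_{j'\to i},
\qquad
X^l_{j\to i}=\min_{i'\in\Nb(j)\setminus\{i\}}Y^l_{i'\to j}.
\]
\end{definition}

\begin{lemma}[positive messages are sufficient for LP optimality]\label{lem:certificate}
Suppose that, for some $T$, we have $\sum_{j\in\Nb(i)}X^T_{j\to i}>0$ at every variable node $i$. Then $0^n$ is the unique optimum of the LP.
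\end{lemma}

\begin{proof}
Suppose that $z\in\mathcal P$ is nonzero and $\langle\lambda,z\rangle\leqslant0$. Fix a check node $j$ and a round $l\geqslant1$. Number the neighbors of $j$ so that the messages $Y^l_{i\to j}$ are $\eta_1\leqslant\eta_2\leqslant\cdots\leqslant\eta_{d_R}$. Then $j$ returns $\eta_2$ to its first neighbor and $\eta_1$ to all the others. By~\eqref{eq:cone},
\[
\sum_{i\in\Nb(j)}z_i\big(Y^l_{i\to j}-X^l_{j\to i}\big)\geqslant(\eta_2-\eta_1)(z_2+\cdots+z_{d_R}-z_1)\geqslant0 .
\]
Let $S_l=\sum_{(i,j)}z_iX^l_{j\to i}$, where the sum is over all edges. Adding these inequalities over $j$ gives
\[
S_l\leqslant\sum_{(i,j)}z_iY^l_{i\to j}=a_l\,d_L\langle\lambda,z\rangle+b_l\,(d_L-1)S_{l-1}.
\]
Since $S_0=0$, induction gives $S_T\leqslant0$. But $z$ is nonnegative and nonzero, so the hypothesis gives $S_T>0$, a contradiction.
\end{proof}

\section{Proving Error Bounds Using Exponential Moments}\label{sec:bounds}

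\subsection{Bounding Processes on Trees}

Define random variables by $X_0=0$ and
\begin{equation}\label{eq:process}
Y_l=a_l\lambda_1+b_l\big(X^{(1)}_{l-1}+\cdots+X^{(d_L-1)}_{l-1}\big),\qquad
X_l=\min\big\{Y_l^{(1)},\ldots,Y_l^{(d_R-1)}\big\},
\end{equation}
where superscripts denote independent copies and all terms of the sum are independent. Put
\[
m_l=\E e^{-X_l},\qquad\text{so that } m_0=1 .
\]
These numbers do not depend on $G$.

Let $T=\lceil g/4\rceil-1$, so that $4T<g$ and $T\geqslant\lfloor g/4\rfloor-1$. Distinct non-backtracking paths of length at most $2T$ from a node $i$ end at distinct nodes. Thus, when Definition~\ref{def:messages} is unrolled from $i$, no $\lambda_{i'}$ is used twice, and the $d_L$ messages $X^T_{j\to i}$ are independent copies of $X_T$. Lemma~\ref{lem:certificate}, a union bound over $i$, and Markov's inequality now give
\begin{equation}\label{eq:union}
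\Pf\leqslant n\cdot m_T^{d_L}.
\end{equation}

The next lemma says that once $m_l$ is small enough, it can be made to decay doubly exponentially. The argument is that of~\cite{ADS09}.

\begin{lemma}\label{lem:squaring}
Let $s\geqslant1$ and $t\geqslant0$, and take $(a_l,b_l)=(t,1)$ for all $l>s$. Put
\[
\kappa=(d_R-1)\,\E e^{-t\lambda_1}\qquad\text{and}\qquad u=\kappa^{\frac1{d_L-2}}\,m_s,
\]
and suppose that $u<1$. Then the following hold.
\begin{enumerate}
\item[(a)] If $T\geqslant s$, then $\Pf\leqslant n\,\kappa^{-\frac{d_L}{d_L-2}}\,u^{d_L(d_L-1)^{T-s}}$.
\item[(b)] There is $c<1$ such that $\Pf\leqslant n\cdot c^{(d_L-1)^{\lfloor g/4\rfloor}}$ for every $G$.
\item[(c)] If $g=\Omega(\log n)$, then there is $\gamma\in(0,1)$ such that $\Pf\leqslant\exp(-n^\gamma)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l>s$, bounding a maximum by a sum gives $m_l\leqslant(d_R-1)\E e^{-Y_l}=\kappa\,m_{l-1}^{d_L-1}$. Hence $u_l=\kappa^{1/(d_L-2)}m_l$ satisfies $u_l\leqslant u_{l-1}^{d_L-1}$. Together with~\eqref{eq:union}, this proves~(a).

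Let $D=(d_L-1)^{\lfloor g/4\rfloor}$. By~(a), there are constants $K$ and $\rho<1$ such that $\Pf\leqslant nK\rho^D$ whenever $T\geqslant s$. So $\Pf\leqslant n\rho^{D/2}$ for all $g$ above some $g_0$. Choose $c\in[\sqrt\rho,1)$ so close to $1$ that $c^D\geqslant1/2$ for all $g\leqslant g_0$. For these $g$ we have $nc^D\geqslant1$, so (b) holds in all cases.

Finally, if $g=\Omega(\log n)$, then $D\geqslant n^\varepsilon$ for some $\varepsilon\in(0,1)$ and all large $n$. So (c) follows from~(b), with $\gamma=\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mbios}]
Take $s=1$ and $(a_l,b_l)=(t,1)$ for all $l$. Then $u$ is the left side of~\eqref{eq:condition}, and Lemma~\ref{lem:squaring} applies.
\end{proof}

\subsection{Analysis for the BI-AWGN Channel}

For $(3,6)$-regular codes, it remains to make $m_s$ small. Since $-X_l$ is a maximum of five independent variables, we need to bound the exponential moment of such a maximum.

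\subsubsection{The Maximum of Five Messages}

\begin{lemma}\label{lem:max}
Let $Z_1,\ldots,Z_5$ be independent copies of a random variable $Z$ with $\E e^{2Z}<\infty$. Then
\[
\E e^{\max\{Z_1,\ldots,Z_5\}}\leqslant C\,\big(\E e^{2Z}\big)^{1/2}
\]
holds with $C=5/3$. It holds with $C=e^{0.455}$ if $Z$ is a convex function of finitely many independent standard Gaussian variables and its distribution function $F$ is continuous and strictly increasing on $\R$.
\end{lemma}

The first assertion is the classical Cauchy--Schwarz bound for an expected maximum~\cite{Gum54,HD54}. For the second, we write $Z$ as a convex function of a single Gaussian variable and compare this function with a chord. Both steps are known techniques; see~\cite{Val17} for the first, \cite{KN63} for the second, and~\cite{FMP25} for a related combination of the two.

Let $w(v)=5\Phi(v)^4$, so that the maximum of five independent standard Gaussian variables has density $w\varphi$. The following estimate is proved in Appendix~\ref{app:gauss}.

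\begin{lemma}\label{lem:gauss}
There is a function $h(v)=Ae^{\mu v}$, with $A,\mu>0$, such that $\E h(\xi)^2\leqslant e^{0.91}$ and
\[
\E\big[w(\xi)e^{r\xi}\big]\leqslant\E\big[h(\xi)e^{r\xi}\big]\qquad\text{for all }r\geqslant0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $\psi=F^{-1}\circ\Phi$, where $F^{-1}$ is the quantile function of $Z$. Then $\psi$ is nondecreasing and $\psi(\xi)$ has the law of $Z$. Consequently,
\[
\E e^{\max\{Z_1,\ldots,Z_5\}}=\E\big[w(\xi)e^{\psi(\xi)}\big].
\]
Since $\E w(\xi)^2=\int_0^125v^8\,dv=25/9$, the Cauchy--Schwarz inequality gives the first assertion.

Under the additional hypothesis, $\Phi^{-1}\circ F$ is an increasing bijection of $\R$, and it is concave by Theorem~\ref{thm:ehrhard}. Its inverse $\psi$ is therefore convex. We claim that $w$ may now be replaced by the function $h$ of Lemma~\ref{lem:gauss}:
\begin{equation}\label{eq:replace}
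\E\big[(h(\xi)-w(\xi))\,e^{\psi(\xi)}\big]\geqslant0 .
\end{equation}
The function $\ln(h/w)$ is convex and tends to $+\infty$ at both ends of the line. So the set $\{h<w\}$ is either empty, in which case~\eqref{eq:replace} is clear, or a bounded open interval. In the latter case, let $\ell$ be the affine function that agrees with $\psi$ at the two endpoints. By convexity, $\psi\leqslant\ell$ inside the interval and $\psi\geqslant\ell$ outside it. Thus $(h-w)(e^\psi-e^\ell)\geqslant0$ everywhere, and
\[
\E\big[(h(\xi)-w(\xi))\,e^{\psi(\xi)}\big]\geqslant\E\big[(h(\xi)-w(\xi))\,e^{\ell(\xi)}\big].
\]
The slope of $\ell$ is nonnegative, so the right side is nonnegative by Lemma~\ref{lem:gauss}. This proves~\eqref{eq:replace}. The Cauchy--Schwarz inequality now gives
\[
\E\big[w(\xi)e^{\psi(\xi)}\big]\leqslant\E\big[h(\xi)e^{\psi(\xi)}\big]\leqslant e^{0.455}\big(\E e^{2Z}\big)^{1/2}.\qedhere
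\]
\end{proof}

\subsubsection{Bounds Using Averaging Weights}

\begin{corollary}\label{cor:contraction}
Let $(d_L,d_R)=(3,6)$. Take $(a_l,b_l)=(\frac14,\frac12)$ for $l\leqslant s$, and $(a_l,b_l)=(\frac12,1)$ for $l>s$. Then the quantities in Lemma~\ref{lem:squaring} satisfy
\[
\kappa=5B\qquad\text{and}\qquad u\leqslant5B\,\big(C\sqrt B\,\big)^s .
\]
Here we may take $C=5/3$ for every MBIOS channel, and $C=e^{0.455}$ for the AWGN channel.
\end{corollary}

\begin{proof}
For $l\leqslant s$ we have $2Y_l=\frac12\lambda_1+X^{(1)}_{l-1}+X^{(2)}_{l-1}$, so $\E e^{-2Y_l}=B\,m_{l-1}^2$. Lemma~\ref{lem:max}, applied to $Z=-Y_l$, gives
\[
m_l\leqslant C\sqrt B\;m_{l-1}.
\]
Hence $m_s\leqslant(C\sqrt B)^s$. Also $\kappa=5\,\E e^{-\lambda_1/2}=5B$ and $u=\kappa m_s$.

For the AWGN channel we must check the additional hypothesis of Lemma~\ref{lem:max}. By~\eqref{eq:process}, $-Y_l$ is built from affine functions of the noise by taking maxima and nonnegative linear combinations, so it is a convex function of the noise. It is also the sum of the Gaussian variable $-\lambda_1/4$ and an independent variable, so its distribution function is continuous and strictly increasing.
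\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:awgn}]
\emph{Part 1.} Apply Corollary~\ref{cor:contraction} with $s=2$ and $C=5/3$. For $\sigma\leqslant0.605$ it gives $u\leqslant\frac{125}{9}e^{-1/\sigma^2}<0.91$. Moreover, $\kappa^{-3}=\frac1{125}e^{3/(2\sigma^2)}$. If $g>8$, then $T\geqslant2$, and Lemma~\ref{lem:squaring}(a) yields
\[
\Pf\leqslant n\,\kappa^{-3}\cdot0.91^{\,3\cdot2^{T-2}}\leqslant n\,\kappa^{-3}\big(0.91^{3/8}\big)^{2^{\lfloor g/4\rfloor}}\leqslant n\,\kappa^{-3}\cdot0.97^{\,2^{\lfloor g/4\rfloor}}.
\]
If $g\leqslant8$, the claimed bound exceeds $1$, because $n\geqslant6$ and $\kappa^{-3}>0.48$.

\emph{Part 2.} Apply Corollary~\ref{cor:contraction} with $C=e^{0.455}$. For $\sigma\leqslant0.74$ we have $1/(4\sigma^2)>0.456$, and therefore
\[
C\sqrt B=\exp\Big(0.455-\frac1{4\sigma^2}\Big)<1 .
\]
So $u<1$ for a large enough constant $s$, and Lemma~\ref{lem:squaring}(c) applies.

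\emph{Part 3.} Since $\frac{\sigma^2}{2}\lambda_i=1+\sigma\xi_i$, the hypothesis is~\eqref{eq:condition} with $t\sigma^2/2$ in place of $t$. Apply Theorem~\ref{thm:mbios}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof establishes somewhat more than Theorem~\ref{thm:awgn} states. By Lemma~\ref{lem:squaring}(b), a bound $\Pf\leqslant n\cdot c^{2^{\lfloor g/4\rfloor}}$ with $c<1$ holds for all $(3,6)$-regular codes whenever $\sigma\leqslant0.74$. With $C=5/3$, the same bound holds on every MBIOS channel with
\[
B<9/25,
\]
compared with the condition $B<1/5$ of~\cite{KV06}. This includes the AWGN channel with $\sigma\leqslant0.699$, and it does not use Ehrhard's inequality.

The closed form has a cost when the girth is moderate. On the AWGN channel, Corollary~\ref{cor:contraction} guarantees $u<1$ after $s$ averaging rounds as soon as
\[
\sigma^2<\frac{s+2}{4\ln5+1.82\,s}.
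\]
For $\sigma=0.735$ this asks for $89$ rounds, whereas the computation in~\cite{HE11} needs only $23$ (their depth $22$, counted from zero). The number of rounds affects only the constant $c$ and the length from which the asymptotic bound applies. For a particular girth, however, density evolution can still give the better estimate.

\paragraph{Future directions.}
On the BSC, the condition $B<9/25$ allows a crossover probability of $0.033$, short of the value $0.05$ obtained in~\cite{ADS09}. Our improvement of the constant $5/3$ relies on Gaussian noise. A substitute for it that works with binary noise might give a comparably short proof of that result.

\appendix
\section{Estimating the Laplace Transform of a Gaussian Maximum}\label{app:gauss}

The only tabulated Gaussian values that we need are
\[
q=\Phi^{-1}(1/5)=-0.8416\ldots,\qquad\varphi(q)=0.2799\ldots,
\]
\[
\Phi(-0.2)=0.42074\ldots,\qquad\varphi(0.2)=0.39104\ldots.
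\]

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For independent standard Gaussian variables $\xi_1,\ldots,\xi_5$, let
\[
p(r)=\Prob\big(\max\{\xi_1,\ldots,\xi_4\}-\xi_5\leqslant r\big)=\E\,\Phi(\xi+r)^4=e^{-r^2/2}\,\E\big[\Phi(\xi)^4e^{r\xi}\big].
\]
Thus $\E[w(\xi)e^{r\xi}]=5p(r)e^{r^2/2}$. We bound $p$ by taking two tangent lines.

By symmetry, $p(0)=1/5$. Symmetrizing and applying the Cauchy--Schwarz inequality, as in~\cite{Mor51}, we get
\[
p'(0)=\tfrac12\,\E\big[\xi\big(\Phi(\xi)^4-\Phi(-\xi)^4\big)\big]
\leqslant\tfrac12\bigg(\int_0^1\big(v^4-(1-v)^4\big)^2dv\bigg)^{1/2}
=\tfrac12\sqrt{\tfrac{23}{105}}<0.2341 .
\]
The function $\Phi^{-1}\circ p$ is concave by Theorem~\ref{thm:ehrhard}. At $0$ it has value $q<-0.84$ and slope $p'(0)/\varphi(q)<0.84$. It lies below its tangent there, so
\[
p(r)\leqslant\Phi(0.84\,r-0.84)\qquad\text{for all }r\geqslant0 .
\]

Next, $\ln\Phi$ lies below its tangent at $-0.2$, whose slope $\theta=\varphi(0.2)/\Phi(-0.2)$ is between $0.929$ and $0.93$. That is, $\Phi(v)\leqslant\Phi(-0.2)e^{\theta(v+0.2)}$ for all $v$. Combining the two bounds, we obtain for $r\geqslant0$
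\[
5p(r)\leqslant Ke^{\mu r},\qquad\text{where }K=5\Phi(-0.2)e^{-0.64\,\theta}\text{ and }\mu=0.84\,\theta .
\]

Take $h(v)=Ke^{\mu v-\mu^2/2}$. Then $\E[h(\xi)e^{r\xi}]=Ke^{\mu r+r^2/2}\geqslant5p(r)e^{r^2/2}$ for $r\geqslant0$, as required. Finally, $\E h(\xi)^2=K^2e^{\mu^2}$, and since $\ln(5\Phi(-0.2))<0.744$,
\[
\ln K+\tfrac12\mu^2<0.744-0.64\cdot0.929+\tfrac12(0.84\cdot0.93)^2<0.455 .\qedhere
\]
\end{proof}

\end{document}
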